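\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setkomafont{section}{\normalfont\Large\bfseries}
\setkomafont{subsection}{\normalfont\large\bfseries}
\setkomafont{title}{\normalfont\large\bfseries}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\bl}{\bar\lambda}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Tr}{Tr}

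\title{A short proof of the FBSDE construction of sine--Gordon up to $6\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gubinelli and Meyer described the massive sine-Gordon field on $\R^2$, for
$\beta^2<6\pi$, by a forward-backward stochastic differential equation (FBSDE)
in a scale parameter. We give a short, self-contained proof of their main
theorem. It rests on a one-page bound for the Mayer expansion, in a norm for
which the quadratic term of the flow equation factorises. The backward component
then vanishes at short distances, and no fixed point or stability estimate for
the coupled system is needed. The solution is unique and strong in finite volume
and at small coupling. At large coupling in infinite volume we obtain a weak
solution.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{GM}, which realises
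the two-dimensional sine-Gordon Euclidean quantum field theory (EQFT) with
$\beta^2<6\pi$ as a bounded random shift of the Gaussian free field. Let
$(G_t)_{t\in[0,\infty]}$ be the heat kernel interpolation between $0$ and
$(m^2-\Delta)^{-1}$. Let $W_t=\int_0^t\dot G_s^{1/2}\dd B_s$, with $B$ a
cylindrical Brownian motion on $L^2(\R^2)$, and let $\mu^T=\Law(W_T)$. A
sine-Gordon measure is a limit of the probability measures
\begin{equation}\label{eq:nu}
 \nu^{\rho,T}(\dd\varphi)\propto\e^{-V^{\rho,T}(\varphi)}\mu^T(\dd\varphi),
 \qquad V^{\rho,T}(\varphi)=\lambda_T\int\rho(x)\cos(\beta\varphi(x))\,\dd x,
\end{equation}
where $\lambda_t=\lambda\e^{\beta^2G_t(0)/2}$ and $\rho$ is a spatial cut-off.
With both cut-offs in place, $\nu^{\rho,T}$ is the terminal law of
\begin{equation}\label{eq:follmer}
 \dd X_t=-\dot G_t\,\E_t[\D V^{\rho,T}(X_T)]\,\dd t+\dd W_t,\qquad X_0=0 .
\end{equation}
Since $\lambda_T$ diverges, Gubinelli and Meyer split the conditional
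expectation into an explicit force $F_t(X_t)$ and a remainder $R_t$. With
$X=Z+W$, It\^o's formula leads to the FBSDE
\begin{equation}\label{eq:FBSDE}
 \begin{cases}
  Z_t=-\int_0^t\dot G_s\bigl(F_s(X_s)+R_s\bigr)\dd s,\\[3pt]
  R_t=\E_t\int_t^T\bigl(H_s(X_s)-\D F_s(X_s)\dot G_sR_s\bigr)\dd s,
 \end{cases}
\end{equation}
where
\begin{equation}\label{eq:H}
 H_t:=\partial_tF_t+\tfrac12\Tr(\dot G_t\D^2F_t)-\D F_t\dot G_tF_t .
\end{equation}
For a suitable $F$, this system keeps its meaning at $T=\infty$ and
$\rho\equiv1$.

We prove \cite[Theorem 1.1 and Corollary 1.2]{GM} in the following form. The
notation is collected in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $m>0$ and $0<\beta^2<6\pi$. There is $\lambda_*>0$ such that, for every
$\lambda\in\R$, $\rho\preceq1$ and $T\in[0,\infty]$, there is a scale dependent
force $F=F^{\rho,T}$ with the following properties.
\begin{enumerate}[a)]
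\item If $T<\infty$, then $F_T(\varphi)=-\rho\beta\lambda_T\sin(\beta\varphi)$.
For every finite $t\le T$,
\[
 F_t(W_t)(x)=-\rho(x)\beta\lambda\llbracket\sin(\beta W_t(x))\rrbracket+O(\bl^2),
\]
with the error bound \eqref{eq:first-order}.
\item The FBSDE \eqref{eq:FBSDE} has a solution
$(Z,R)\in\mathbb H^\infty(L^\infty)\times\mathbb H^\infty(L^\infty)$ on some
stochastic basis. All solutions satisfy a bound independent of $\rho$ and $T$.
\item If $\rho\prec1$ or $\bl\le\lambda_*$, there is exactly one solution on
every stochastic basis, and it is strong. In particular, $\Law(X_T)$ is unique.
\item If $T=\infty$, the drift of any solution has a terminal value $Z_\infty$,
whose norm in $B^{2-\beta^2/4\pi}_{\infty,\infty}$ is bounded by a
deterministic constant. Hence, for $\varepsilon>0$, $p\in[1,\infty]$ and $n>2/p$,
\[
 Z_\infty\in L^\infty\bigl(\dd\mathbb P;B_{p,p}^{2-\beta^2/4\pi-\varepsilon,-n}\bigr).
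\]
\item If $\rho\prec1$ and $T<\infty$, then $\Law(X_T)=\nu^{\rho,T}$. These
measures form a tight family on $H^{-\varepsilon,-n}$ for $\varepsilon>0$ and
$n>1$. If $\rho_k\prec1$ converges pointwise to $\rho$ and $T_k\to\infty$, every
accumulation point of $(\nu^{\rho_k,T_k})_k$ has the form
\[
 \nu^\rho_{\mathrm{SG}}=\Law(W_\infty+Z_\infty)
\]
for a solution with cut-offs $(\rho,\infty)$. In the cases listed in c), the
sequence converges and its limit depends only on $\rho$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:weak}
For $\rho\equiv1$ and $\bl>\lambda_*$, our solution is weak: its filtration may
be larger than that of $B$. The Brownian filtration is a standing convention in
\cite{GM}, but the infinite volume solution is constructed there only for small
coupling \cite[Corollary 4.3]{GM}. For large coupling, that paper proves uniform
bounds and tightness, as explained after its Theorem~1.1. We prove these too, and
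also pass to the limit in the equation. If the existence claim is read as
requiring adaptedness to $B$ in this regime as well, then that assertion is not
proved here, nor, as far as we can see, in \cite{GM}.
\end{remark}

The proof expands $F$ over configurations of point charges and uses three
observations.
\begin{enumerate}
\item Give a dipole a weight proportional to its length, and any other
configuration a weight equal to its number of points. Since $\dot G_t$ is a
convolution square, the quadratic term of the flow is bounded by a product of two
weighted norms. One induction then covers all orders from the third on.
\item At third order this induction needs some extra decay. It comes from a
pointwise inequality for the Gaussian kernel (Lemma~\ref{lem:three}).
\item We truncate the flow in the scale instead of the order. Then $R_t=0$ for
$t\ge\tau$, where $\tau$ depends on $\lambda$ and is zero for small coupling.
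What remains is a problem on the bounded interval $[0,\tau]$.
\end{enumerate}

\subsection{Related work}

The expansion \eqref{eq:f} is that of Brydges and Kennedy \cite{BK}, who proved
its convergence for $\beta^2<16\pi/3$. Bauerschmidt and Bodineau \cite{BB}
reached $6\pi$; see \cite{BW} for the full plane. Bauerschmidt and Hofstetter
\cite{BH} used these bounds to couple the field on the torus to the free field,
with the H\"older exponent of Theorem~\ref{thm:main}~d). These works are the
closest to ours. We take from them the summation of the whole series at short
distances and the separate treatment of the remaining scales. In \cite{BB,BW}
the kernels up to order four are estimated one at a time, and dipoles are split
off in the induction. Lemma~\ref{lem:main} replaces that analysis.

The cancellation for dipoles and the damping of charged configurations are
classical, see \cite{BGN}. Kroschinsky and Marchetti \cite{KM} combine lower
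bounds on the energy of a few charges with a majorant series to reach $6\pi$ for
the Yukawa gas, using a different scale decomposition. Weighting a dipole by its
length already occurs in \cite{GM}, as does splitting $\dot G_t$ into its square
roots, which is used there to bound $H$. Our contribution is to run the entire
induction in a norm built on these two devices, together with the elementary
Lemma~\ref{lem:three} and the reduction in Section~\ref{sec:FBSDE}.

Compared with \cite{GM}, we need no tree weights, no pointwise estimates on
differences of heat kernels, and no covariance bound for general charged
configurations. Dominated convergence replaces the estimates on the dependence on
$\rho$ and $T$, and the contraction and stability arguments for the coupled system
disappear. In return, we obtain neither rates of convergence nor the exponential
localisation used in the later applications of \cite{GM}.

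Lemma~\ref{lem:gibbs} is the classical construction of F\"ollmer's drift
\cite{Fol}; see also \cite{BBD}. Weak solutions of FBSDEs are studied in
\cite{AM}, and were obtained by compactness for infinite volume EQFTs in
\cite{BG}. Gubinelli and Paulovics \cite{GP} construct composite observables from
the process of \cite{GM}, and also allow a general filtration. Larger values of
$\beta^2$ are treated in finite volume in \cite{BRV,Mey,Pel}. Apart from standard
tools of stochastic analysis, no result from the literature is used below.

\subsection{Notation and assumptions}\label{sec:notation}

\begin{itemize}
\item We set $\delta:=1-\beta^2/8\pi\in(\frac14,1)$, $\bl:=|\lambda|$,
$\bl_t:=|\lambda_t|$ and $\jb{x}:=1+|x|$. The Wick-ordered sine is
$\llbracket\sin(\beta W_t)\rrbracket=\e^{\beta^2G_t(0)/2}\sin(\beta W_t)$.
Constants never depend on $\rho$ or $T$, unless we work in a fixed disc. Up to
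and including \eqref{eq:tail}, they do not depend on $\lambda$ either.
\item We write $\rho\prec1$ for $\rho\in C_c^\infty(\R^2;[0,1])$, and
$\rho\preceq1$ if $\rho\equiv1$ is also allowed. We only use $|\rho|\le1$, so any
other test function is covered by rescaling $\lambda$.
\item With $\Delta_j$ the Littlewood--Paley blocks, the norm of
$B^{\alpha,-n}_{p,p}$ is the $\ell^p$ norm of
$(2^{\alpha j}\|\jb{x}^{-n}\Delta_ju\|_{L^p})_{j\ge-1}$, and
$H^{\alpha,-n}:=B^{\alpha,-n}_{2,2}$. For $p\in\{1,\infty\}$ we put
\[
 \|g\|_{p,t}:=\|g\|_{L^p}+\jb{t}^{-1/2}\|\nabla g\|_{L^p}.
\]
\item A \emph{stochastic basis} is a filtered probability space, satisfying the
usual conditions, on which $B$ is a cylindrical Brownian motion for the
filtration. The space $\mathbb H^\infty(L^\infty)$ consists of the predictable
processes in $L^\infty(\dd t\otimes\dd\mathbb P\otimes\dd x)$, and a solution of
\eqref{eq:FBSDE} always means a pair of such processes. It is \emph{strong} if
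$Z$ is the image of $B$ under a non-anticipating map that does not depend on the
basis.
\item Conditional expectations $\E_t$ of bounded random fields are taken in
predictable versions, jointly measurable in $x$. Those of random distributions
are understood after testing.
\end{itemize}

\section{Stochastic set-up for Gibbs measures}\label{sec:setup}

\subsection{Scale decomposition}

As in \cite{GM}, let $G_t=\int_0^t\dot G_s\dd s$ and $\dot G_t=Q_t*Q_t$, where
\[
 Q_t(x)=\frac1{2\pi}\e^{-m^2/2t}\e^{-t|x|^2/2},\qquad
 \dot G_t(x)=\frac1{4\pi t}\e^{-m^2/t}\e^{-t|x|^2/4}.
\]
Kernels are identified with convolution operators. Scaling and the relation
$G_t(0)=\frac1{4\pi}\log\jb{t}+O(1)$ give
\begin{equation}\label{eq:hk}
 \|\nabla^kQ_t\|_{L^1}\lesssim_k\jb{t}^{k/2-1},\qquad
 \||x|^k\dot G_t\|_{L^1}\lesssim_k\jb{t}^{-2-k/2},\qquad
 \e^{\beta^2G_t(0)/2}\asymp\jb{t}^{1-\delta}.
\end{equation}
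For every disc $\Lambda$ and every $k$, the operator
$Q_t\colon L^2(\R^2)\to H^k(\Lambda)$ is Hilbert--Schmidt and continuous in
$t\ge0$. Thus $W$ has continuous paths in $C^\infty(\R^2)$ on $[0,\infty)$.
Moreover, $\E|\Delta_j(W_\infty-W_t)(0)|^2$ is bounded in $j$ and $t$, and tends to
zero as $t\to\infty$. By stationarity, for $\varepsilon>0$ and $n>1$,
\begin{equation}\label{eq:W}
 \sup_t\E\|W_t\|^2_{H^{-\varepsilon,-n}}<\infty,\qquad
 \lim_{t\to\infty}\E\|W_\infty-W_t\|^2_{H^{-\varepsilon,-n}}=0 .
\end{equation}

\subsection{The finite volume problem}

Fix an open disc $\Lambda$ and let $E:=H^3(\Lambda)\subset C^1(\bar\Lambda)$.
Elements of $E^*$ are compactly supported distributions, which $\dot G_t$ maps to
smooth bounded functions on the plane. We use It\^o's formula, Girsanov's theorem
and the well-posedness of Lipschitz SDEs in the Hilbert space $E$, see \cite{DZ}.

\begin{lemma}\label{lem:gibbs}
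Let $\theta<\infty$, and let $U\in C^\infty(E;\R)$ have bounded derivatives of
every positive order. On any stochastic basis, the equation
\begin{equation}\label{eq:gibbs}
 X_t=W_t-\int_0^t\dot G_s\E_s[\D U(X_\theta)]\,\dd s,\qquad t\le\theta,
\end{equation}
has exactly one solution. It is strong, and
$\Law(X_\theta)\propto\e^{-U}\mu^\theta$.
\end{lemma}

\begin{proof}
Put $v_t(\varphi):=-\log\E[\e^{-U(\varphi+W_\theta-W_t)}]$, which is finite
because $U$ is Lipschitz. The derivatives of $v_t$ are polynomials in moments of
derivatives of $U$, taken under the probability measure with density proportional
to $\e^{-U(\varphi+W_\theta-W_t)}$. They are therefore bounded uniformly in $t$
and $\varphi$. Since $\e^{-v}$ solves the backward heat equation,
\begin{equation}\label{eq:polchinski}
 \partial_tv_t+\tfrac12\Tr(\dot G_t\D^2v_t)=\tfrac12\|Q_t\D v_t\|_{L^2}^2,
 \qquad v_\theta=U .
\end{equation}
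Let $Y$ be bounded and predictable with values in $E^*$, and let
$X_t=W_t-\int_0^t\dot G_sY_s\dd s$. Differentiating \eqref{eq:polchinski} and
applying It\^o's formula to $\D v_t(X_t)$, we find
\begin{equation}\label{eq:decouple}
 \E_t[\D U(X_\theta)]-\D v_t(X_t)
 =-\E_t\int_t^\theta\D^2v_s(X_s)\dot G_s\bigl(Y_s-\D v_s(X_s)\bigr)\dd s .
\end{equation}
The Lipschitz SDE $\dd X_t=-\dot G_t\D v_t(X_t)\dd t+\dd W_t$, $X_0=0$, has a
unique strong solution in $E$, and the equation extends it to the plane. By
\eqref{eq:decouple}, it solves \eqref{eq:gibbs}. Conversely, let $X$ solve
\eqref{eq:gibbs} and take $Y_t=\E_t[\D U(X_\theta)]$. Then \eqref{eq:decouple}
and Gronwall's inequality give $\E\|Y_t-\D v_t(X_t)\|_{E^*}=0$, so $X$ solves the
SDE.

Finally, \eqref{eq:polchinski} and It\^o's formula show that
$\e^{v_0(0)-U(W_\theta)}$ is the stochastic exponential of
$-\int_0^\theta\pr{Q_s\D v_s(W_s)}{\dd B_s}$. By Girsanov's theorem, $W$ solves
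the SDE, driven by a new Brownian motion, under the measure with this density.
Uniqueness in law gives the last claim.
\end{proof}

\section{Analysis of the flow equation}\label{sec:flow}

\subsection{Truncating the flow}

We solve the equation $H=0$ beyond a scale $\tau\ge0$, to be fixed in
\eqref{eq:tau}, and drop its non-linearity before that scale:
\begin{equation}\label{eq:flow}
 \partial_tF_t+\tfrac12\Tr(\dot G_t\D^2F_t)=\one_{\{t\ge\tau\}}\D F_t\dot G_tF_t,
 \qquad\text{that is,}\qquad H_t=-\one_{\{t<\tau\}}\D F_t\dot G_tF_t .
\end{equation}

\subsection{The Fourier representation}

A \emph{configuration} of size $|\xi|=\ell\ge1$ is a tuple
$\xi=((\sigma_j,x_j))_{j\le\ell}$ of signs $\sigma_j=\pm1$ and distinct points
$x_j\in\R^2$. We also regard it as the signed measure
$\pr{\xi}{\varphi}=\sum_j\sigma_j\varphi(x_j)$, and write $\xi+y$ for its
translate by $y$. A \emph{dipole} is a configuration of two opposite signs. The
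integral $\int\dd\xi$ sums over sizes and signs and integrates over all points.
In $\int^\circ\dd\xi$, the point $x_1$ is fixed at the origin. For a translation
invariant integrand, it does not matter which point is fixed, or where.

Let $\Gamma_{t,s}(\xi):=\frac{\beta^2}2\pr{\xi}{(G_s-G_t)\xi}$, which is
non-negative for $t\le s$. Define kernels $f=f^{\rho,T}$ by
$f_t(\xi):=\frac12\rho(x_1)\lambda_t$ for $|\xi|=1$ and, for $|\xi|\ge2$, by
\begin{equation}\label{eq:f}
 \begin{aligned}
 f_t(\xi)&:=\int_t^T\one_{\{s\ge\tau\}}\e^{-\Gamma_{t,s}(\xi)}S_s(\xi)\,\dd s,\\
 S_s(\xi)&:=\frac{\beta^2}2\sum_{\xi=\xi'\xi''}
 \pr{\xi'}{\dot G_s\xi''}f_s(\xi')f_s(\xi'').
 \end{aligned}
\end{equation}
The sum runs over the $|\xi|-1$ ways of cutting the tuple into a non-empty
initial and a non-empty final segment. The integrals converge also for
$T=\infty$: the points are distinct, so $\pr{\xi'}{\dot G_s\xi''}$ decays
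exponentially in $s$, while by induction the kernels grow at most polynomially.

Let $\bar f$ and $\bar S$ be given by the same recursion with $\rho\equiv1$,
$T=\infty$, $\tau=0$, and with $\bl$ and $|\pr{\xi'}{\dot G_s\xi''}|$ in place of
$\lambda$ and $\pr{\xi'}{\dot G_s\xi''}$. These functions are non-negative and
translation invariant. Induction on $|\xi|$ gives
\begin{equation}\label{eq:majorant}
 |f_t(\xi)|\le\bar f_{t\vee\tau}(\xi),
\end{equation}
where for $t<\tau$ we use $\bl_t\le\bl_\tau$ and
$\Gamma_{t,s}\ge\Gamma_{\tau,s}$.

\subsection{Estimates on the Fourier coefficients}

Define the weight and the associated norms by
\[
 w_t(\xi):=\begin{cases}\jb{t}^{1/2}|x_1-x_2|,&\xi\text{ a dipole},\\
 |\xi|,&\text{otherwise},\end{cases}
 \qquad
 b_\ell(t):=\int^\circ_{|\xi|=\ell}w_t(\xi)\bar f_t(\xi)\,\dd\xi .
\]
The triangle inequality, and for dipoles the fundamental theorem of calculus, give
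\begin{equation}\label{eq:weight}
 \|\xi*g\|_{L^p}\le w_t(\xi)\|g\|_{p,t},\qquad p\in\{1,\infty\}.
\end{equation}

\begin{lemma}\label{lem:three}
If $|\xi|=3$, then $\pr{\xi}{\dot G_t\xi}\ge\frac12\dot G_t(0)$.
\end{lemma}

\begin{proof}
If all signs agree, this follows from positivity of the kernel. Otherwise, let
$x,y$ carry one sign and $z$ the other, and put $a=\e^{-t|x-z|^2/4}$,
$b=\e^{-t|y-z|^2/4}$. We have $|x-y|^2\le2|x-z|^2+2|y-z|^2$ and $a+b\le1+ab$.
Hence
\[
 \frac{\pr{\xi}{\dot G_t\xi}}{\dot G_t(0)}\ge3+2(ab)^2-2(a+b)
 \ge1-2ab+2(ab)^2\ge\frac12 .\qedhere
\]
\end{proof}

The next lemma is the main estimate, and the only place where $\beta^2<6\pi$ is
needed.

\begin{lemma}\label{lem:main}
There is $K=K(\beta,m)$ such that, for all $\ell\ge1$ and $t\ge0$,
\[
 b_\ell(t)\le(K\bl)^\ell\jb{t}^{1-\ell\delta}.
\]
\end{lemma}

\begin{proof}
We have $b_1(t)=\bl_t\lesssim\bl\jb{t}^{1-\delta}$. For $|\xi|=2$, the source is
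$\bar S_s(\xi)=\frac{\beta^2}8\bl_s^2\dot G_s(x_1-x_2)$. If the two signs agree,
then $\Gamma_{t,s}(\xi)\ge\beta^2(G_s-G_t)(0)$, so that
$\e^{-\Gamma_{t,s}}\bl_s^2\le\bl_t^2$. For a dipole we use only
$\e^{-\Gamma_{t,s}}\le1$. By \eqref{eq:hk},
\[
 b_2(t)\lesssim\int_t^\infty
 \bigl(\bl_t^2\jb{s}^{-2}+\bl_s^2\jb{t}^{1/2}\jb{s}^{-5/2}\bigr)\dd s
 \lesssim\bl^2\jb{t}^{1-2\delta},
\]
where the second term is integrable because $\frac12+2\delta>1$.

Now let $\ell\ge3$. Since
$\pr{\xi'}{\dot G_s\xi''}=\int(Q_s\xi')(Q_s\xi'')\,\dd x$, Fubini's theorem,
\eqref{eq:weight} and \eqref{eq:hk} give
\begin{equation}\label{eq:factor}
 \int|\pr{\xi'}{\dot G_s(\xi''+y)}|\,\dd y
 \le\|Q_s\xi'\|_{L^1}\|Q_s\xi''\|_{L^1}
 \lesssim\jb{s}^{-2}w_s(\xi')w_s(\xi'').
\end{equation}
Set $\gamma_3=(1-\delta)/2$ and $\gamma_\ell=0$ for $\ell\ge4$. Then
$\e^{-\Gamma_{t,s}(\xi)}\lesssim(\jb{t}/\jb{s})^{\gamma_\ell}$ for $|\xi|=\ell$,
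by Lemma~\ref{lem:three} and \eqref{eq:hk} if $\ell=3$, and by
$\Gamma_{t,s}\ge0$ otherwise. In the integral defining $b_\ell(t)$, insert the
recursion and integrate first over the position of $\xi''$ relative to $\xi'$. As
$w_t(\xi)=\ell$, we obtain from \eqref{eq:factor}, with $C$ independent of $\ell$,
\[
 b_\ell(t)\le C\ell\sum_{k=1}^{\ell-1}\int_t^\infty
 \Bigl(\frac{\jb{t}}{\jb{s}}\Bigr)^{\gamma_\ell}
 \jb{s}^{-2}\,b_k(s)\,b_{\ell-k}(s)\,\dd s .
\]
If $b_k(s)\le c_k\bl^k\jb{s}^{1-k\delta}$ for all $k<\ell$, it follows that
\[
 b_\ell(t)\le\frac{C\ell}{\ell\delta+\gamma_\ell-1}
 \Bigl(\sum_{k=1}^{\ell-1}c_kc_{\ell-k}\Bigr)\bl^\ell\jb{t}^{1-\ell\delta}.
\]
The denominator equals $(5\delta-1)/2>0$ for $\ell=3$, and is at least
$\ell(\delta-\frac14)>0$ for $\ell\ge4$. So the fraction is bounded in $\ell$. For
a large enough $A\ge1$, we may therefore take $c_1=A$ and
$c_\ell=A\sum_{k=1}^{\ell-1}c_kc_{\ell-k}$ for all $\ell\ge2$. Then
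$c_\ell/A^{2\ell-1}$ is the $(\ell-1)$-th Catalan number, and
$c_\ell\le(4A^2)^\ell$.
\end{proof}

\subsection{Estimates on the force}

We now choose
\begin{equation}\label{eq:tau}
 \tau:=\min\{t\ge0:K\bl\jb{t}^{-\delta}\le\tfrac12\},\qquad\lambda_*:=\frac1{2K},
\end{equation}
so that $\tau=0$ for $\bl\le\lambda_*$. By Lemma~\ref{lem:main}, for $k\ge0$ and
$j=1,2$,
\begin{equation}\label{eq:tail}
 \sum_{\ell\ge j}\ell^kb_\ell(t\vee\tau)\lesssim_k\bl^j\jb{t\vee\tau}^{1-j\delta}.
\end{equation}
From here on constants may depend on $\lambda$, so
$\jb{t\vee\tau}\asymp\jb{t}$. Since $w_t\le w_{t\vee\tau}$,
\begin{equation}\label{eq:pinned}
 \int^\circ|\xi|^kw_t(\xi)\bar f_{t\vee\tau}(\xi)\,\dd\xi\lesssim_k\jb{t}^{1-\delta}.
\end{equation}
For a Schwartz function $g$, \eqref{eq:weight} gives
$\int|\pr{\xi+y}{g}|\,\dd y\le w_t(\xi)\|g\|_{1,t}$. By translation invariance,
\begin{equation}\label{eq:tested}
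 \int|\xi|^k\bar f_{t\vee\tau}(\xi)|\pr{\xi}{g}|\,\dd\xi
 \lesssim_k\jb{t}^{1-\delta}\|g\|_{1,t}.
\end{equation}
For any Borel function $\varphi\colon\R^2\to\R$ and finite $t\le T$, we may
therefore define the distribution $F_t(\varphi)$ by
\begin{equation}\label{eq:F}
 \pr{F_t(\varphi)}{g}:=i\beta\int f_t(\xi)\pr{\xi}{g}\e^{i\beta\pr{\xi}{\varphi}}\dd\xi
 =-\beta\int f_t(\xi)\pr{\xi}{g}\sin(\beta\pr{\xi}{\varphi})\,\dd\xi .
\end{equation}
The two expressions agree because $f_t$ is unchanged when all signs are reversed.
The term of size one is $-\rho\beta\lambda_t\sin(\beta\varphi)$, and it is the only
term at $t=T<\infty$.

\begin{proposition}\label{prop:force}
The following statements hold uniformly in $\varphi$.
\begin{enumerate}[a)]
\item For $s\le t$ and bounded $h$,
\begin{align*}
 \|Q_sF_t(\varphi)\|_{L^\infty}&\lesssim\jb{s}^{-1}\jb{t}^{1-\delta},\\
 \|Q_s(F_t(\varphi+h)-F_t(\varphi))\|_{L^\infty}
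 &\lesssim\jb{s}^{-1}\jb{t}^{1-\delta}\|h\|_{L^\infty}.
\end{align*}
\item For $h\in C^1_b(\R^2)$, we have
$\|\D F_t(\varphi)h\|_{L^\infty}\lesssim\jb{t}^{1-\delta}\|h\|_{\infty,t}$.
\item If $\varphi\in C^1(\R^2)$, then $F_t(\varphi)$ is a function and, with
$C=C(\beta,m)$,
\begin{equation}\label{eq:first-order}
 |F_t(\varphi)(x)+\rho(x)\beta\lambda_t\sin(\beta\varphi(x))|
 \le C\bl^2\jb{t\vee\tau}^{1-2\delta}\Bigl(1+\sup_{|y-x|\le1}|\nabla\varphi(y)|\Bigr).
\end{equation}
\item If $\rho_k\to\rho$ and $\varphi_k\to\varphi$ pointwise, and
$t\le T_k\to T$, then
$\pr{F_t^{\rho_k,T_k}(\varphi_k)}{g}\to\pr{F_t^{\rho,T}(\varphi)}{g}$ for every
Schwartz function $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a), use \eqref{eq:majorant} and \eqref{eq:tested} with $g=Q_s(x-\cdot)$,
noting that $\|Q_s\|_{1,t}\lesssim\jb{s}^{-1}$ and
$|\pr{\xi}{h}|\le|\xi|\|h\|_{L^\infty}$.

By \eqref{eq:tested}, we may differentiate under the integral in \eqref{eq:F}.
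Expanding $\pr{\xi}{g}=\sum_j\sigma_jg(x_j)$ gives
\[
 (\D F_t(\varphi)h)(x)=-\beta^2\sum_\ell\sum_{j\le\ell}\int_{|\xi|=\ell,\,x_j=x}
 \sigma_jf_t(\xi)\pr{\xi}{h}\cos(\beta\pr{\xi}{\varphi})\,\dd\xi .
\]
Now b) follows from $|\pr{\xi}{h}|\le w_t(\xi)\|h\|_{\infty,t}$ and
\eqref{eq:pinned}.

For c), expand $\pr{\xi}{g}$ in \eqref{eq:F} in the same way. If $x$ is a point
of $\xi$, then
\[
 |\sin(\beta\pr{\xi}{\varphi})|\le
 w_t(\xi)\Bigl(1+\beta\sup_{|y-x|\le1}|\nabla\varphi(y)|\Bigr).
\]
Indeed, $w_t(\xi)\ge1$ unless $\xi$ is a dipole of length less than one, and in
that case the mean value theorem applies. It remains to use \eqref{eq:tail} with
$j=2$.

For d), induction on $|\xi|$ and dominated convergence in \eqref{eq:f} show that
the kernels converge pointwise. Dominated convergence in \eqref{eq:F}, with the
majorant \eqref{eq:majorant}, concludes the proof.
\end{proof}

\begin{lemma}\label{lem:ito}
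The force $F$ solves \eqref{eq:flow} for almost every $t$. Moreover, let
$X_t=W_t+\int_0^t\dot Z_s\dd s$, where $\dot Z$ is predictable and
$\|\dot Z_s\|_{\infty,s}$ is bounded. Then, for finite $r\le t\le T$,
\begin{equation}\label{eq:ito}
 \E_r[F_t(X_t)]-F_r(X_r)=\E_r\int_r^t\D F_s(X_s)
 \bigl[\dot Z_s+\one_{\{s\ge\tau\}}\dot G_sF_s(X_s)\bigr]\dd s .
\end{equation}
\end{lemma}

\begin{proof}
With $S_s(\xi):=0$ for $|\xi|=1$, the kernels satisfy
\[
 \partial_sf_s(\xi)-\tfrac{\beta^2}2\pr{\xi}{\dot G_s\xi}f_s(\xi)
 =-\one_{\{s\ge\tau\}}S_s(\xi).
\]
Multiply by $i\beta\pr{\xi}{g}\e^{i\beta\pr{\xi}{\varphi}}$ and integrate in
$\xi$. The left-hand side becomes that of \eqref{eq:flow}, tested against $g$. On
the right, $\pr{\xi}{g}=\pr{\xi'}{g}+\pr{\xi''}{g}$, so by symmetry the term $-S_s$
contributes
\[
 (i\beta)^3\iint f_s(\xi')f_s(\xi'')\pr{\xi'}{g}\pr{\xi'}{\dot G_s\xi''}
 \e^{i\beta\pr{\xi'+\xi''}{\varphi}}\dd\xi'\dd\xi''
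 =\pr{\D F_s(\varphi)\dot G_sF_s(\varphi)}{g}.
\]
All integrals converge absolutely, locally uniformly in $s$, by
\eqref{eq:tested}. For the double integral, apply it first in $\xi''$, with the
test functions $\dot G_s(x'_j-\cdot)$, and then in $\xi'$.

For fixed $\xi$, the scalar It\^o formula shows that
$f_s(\xi)\e^{i\beta\pr{\xi}{X_s}}$ is a martingale plus a process with derivative
\[
 \bigl(i\beta\pr{\xi}{\dot Z_s}f_s(\xi)-\one_{\{s\ge\tau\}}S_s(\xi)\bigr)
 \e^{i\beta\pr{\xi}{X_s}} .
\]
Take conditional expectations, multiply by $i\beta\pr{\xi}{g}$ and integrate in
$\xi$. Fubini's theorem applies by the same bounds and yields \eqref{eq:ito}.
\end{proof}

\section{Analysis of the FBSDE}\label{sec:FBSDE}

\subsection{Well-posedness}

Let $\theta:=\tau\wedge T$. We reduce \eqref{eq:FBSDE} to the equation
\begin{equation}\label{eq:reduced}
 Z_t=-\int_0^t\dot G_s\E_s[F_{s\vee\theta}(X_{s\vee\theta})]\,\dd s,\qquad X=Z+W,
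\end{equation}
which is an ordinary SDE beyond the scale $\theta$. By
Proposition~\ref{prop:force}~a), any solution has $\dot Z_s=Q_su_s$ with
$\|u_s\|_{L^\infty}\lesssim\jb{s}^{-\delta}$. Thus \eqref{eq:hk} gives the
deterministic a priori bound
\begin{equation}\label{eq:apriori}
 \|\nabla^k\dot Z_s\|_{L^\infty}\lesssim_k\jb{s}^{k/2-1-\delta}.
\end{equation}

\begin{lemma}\label{lem:reduction}
A pair $(Z,R)$ solves \eqref{eq:FBSDE} if and only if $Z$ solves
\eqref{eq:reduced} and
\begin{equation}\label{eq:R}
 R_t=\E_t[F_{t\vee\theta}(X_{t\vee\theta})]-F_t(X_t).
\end{equation}
In that case $\|Z_t\|_{L^\infty}+\|R_t\|_{L^\infty}\lesssim1$. If $T<\infty$, then
also $F_t(X_t)+R_t=\E_t[F_T(X_T)]$.
\end{lemma}

\begin{proof}
Let $(Z,R)$ be a bounded pair satisfying the forward equation. Then
Lemma~\ref{lem:ito} applies, and by \eqref{eq:flow},
\begin{equation}\label{eq:driver}
 H_s(X_s)-\D F_s(X_s)\dot G_sR_s
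 =\D F_s(X_s)\bigl[\dot Z_s+\one_{\{s\ge\tau\}}\dot G_sF_s(X_s)\bigr].
\end{equation}
Beyond $\theta$ we have $H=0$, so the backward equation is linear and homogeneous
there. By Proposition~\ref{prop:force}~b),
\[
 \|\D F_s(X_s)\dot G_sR_s\|_{L^\infty}\lesssim\jb{s}^{-1-\delta}\|R_s\|_{L^\infty},
\]
and $\jb{s}^{-1-\delta}$ is integrable. Gronwall's inequality for the essential
supremum of $|R_s|$ shows that the backward equation holds beyond $\theta$ exactly
when $R$ vanishes there. Given this, \eqref{eq:driver} and \eqref{eq:ito} turn
the backward equation on $[0,\theta]$ into
$R_t=\E_t[F_\theta(X_\theta)]-F_t(X_t)$. So for such a pair the backward equation
is equivalent to \eqref{eq:R}. Under \eqref{eq:R}, the forward equation is
\eqref{eq:reduced}.

It remains to check boundedness when $Z$ solves \eqref{eq:reduced} and $R$ is
defined by \eqref{eq:R}. For $Z$ this is \eqref{eq:apriori}. By \eqref{eq:ito},
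\[
 R_t=\E_t\int_{t\wedge\theta}^\theta\D F_s(X_s)\dot Z_s\,\dd s,
\]
which is bounded by Proposition~\ref{prop:force}~b) and \eqref{eq:apriori}. The
last claim follows from the backward equation, \eqref{eq:driver} and
\eqref{eq:ito}.
\end{proof}

\begin{proposition}\label{prop:wp}
If $\rho\prec1$ or $\bl\le\lambda_*$, then \eqref{eq:reduced} has exactly one
solution on every stochastic basis, and it is strong.
\end{proposition}

\begin{proof}
Consider first the interval $[0,\theta]$, which is trivial if $\bl\le\lambda_*$.
If $\rho\prec1$, choose a disc $\Lambda$ containing the support of $\rho$ and put
\[
 U(\varphi):=\int f_\theta(\xi)\bigl(\cos(\beta\pr{\xi}{\varphi})-1\bigr)\dd\xi,
 \qquad\varphi\in E=H^3(\Lambda).
\]
Only configurations in $\Lambda$ contribute, and for these
$|\pr{\xi}{h}|\lesssim\min(w_\theta(\xi),|\xi|)\|h\|_E$. Moreover,
$\int|\xi|^kw_\theta|f_\theta|\,\dd\xi<\infty$ for all $k$, by \eqref{eq:pinned}
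and the boundedness of $\Lambda$. Bounding one factor $\pr{\xi}{h}$ by
$w_\theta$ and the others by $|\xi|$, we see that $U$ is finite and smooth, with
bounded derivatives of every positive order, and that $\D U=F_\theta$. Hence
Lemma~\ref{lem:gibbs} gives a unique, strong solution on $[0,\theta]$.

Beyond $\theta$, the equation reads $\dot Z_s=-\dot G_sF_s(Z_s+W_s)$. By
Proposition~\ref{prop:force}~a), the right-hand side is bounded and Lipschitz in
$Z_s$ for the supremum norm, with constants of order $\jb{s}^{-1-\delta}$.
Pathwise Picard iteration gives a unique, non-anticipating continuation up to $T$.
\end{proof}

\subsection{Stability properties}

We extend $Z$ as a constant beyond $T$, and equip $C([0,\infty]\times\R^2)$ with
the topology of locally uniform convergence. We identify $B$ with its sequence of
coordinates in an orthonormal basis of $L^2(\R^2)$, and regard $W$ together with
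its terminal value as a random element of
$C([0,\infty)\times\R^2)\times H^{-\varepsilon,-n}$.

\begin{proposition}\label{prop:limit}
Let $\rho_k\prec1$ converge pointwise to $\rho\preceq1$, and let either
$T_k\equiv T$ or $T_k\to T=\infty$. Let $Z^k$ solve \eqref{eq:reduced} with
cut-offs $(\rho_k,T_k)$. Along a subsequence, $(B,W,Z^k)$ converges in law to a
triple $(B,W,Z)$ which solves \eqref{eq:reduced} with cut-offs $(\rho,T)$, for the
augmented filtration generated by $(B,Z)$.
\end{proposition}

\begin{proof}
By \eqref{eq:apriori}, the $Z^k$ are uniformly bounded and
\[
 |Z^k_t(x)-Z^k_r(y)|\lesssim\int_r^t\jb{s}^{-1-\delta}\dd s
 +\int_0^\infty\min\bigl(1,|x-y|\jb{s}^{1/2}\bigr)\jb{s}^{-1-\delta}\dd s
\]
for $r\le t\le\infty$. By the Arzel\`a--Ascoli theorem, they lie in a fixed
compact subset of $C([0,\infty]\times\R^2)$. Hence a subsequence of $(B,W,Z^k)$
converges in law, and by Skorokhod's theorem we may realise the convergence almost
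surely. The law of $(B,W)$ is fixed, so $W=\int Q\,\dd B$ in the limit.

Fix $x\in\R^2$ and finite $r<t\le T$, and let $\Psi$ be a bounded continuous
function of the paths of $(B,Z)$ up to time $r$. For large $k$ we have $t\le T_k$
and $\tau\wedge T_k=\theta$. Then \eqref{eq:reduced} implies
\[
 \E\Bigl[\Psi(B,Z^k)\Bigl(Z^k_t-Z^k_r+\int_r^t\dot G_s
 F^{\rho_k,T_k}_{s\vee\theta}(X^k_{s\vee\theta})\,\dd s\Bigr)(x)\Bigr]=0 .
\]
By Proposition~\ref{prop:force}~a) and d) and bounded convergence, this identity
passes to the limit. So does the independence of the increments of $B$ after $r$
from the paths up to $r$. Both properties persist for the augmented
right-continuous filtration, by continuity in $r$. We have thus obtained a
stochastic basis on which
\[
 Z_t(x)+\int_0^t\E_s\bigl[\dot G_sF^{\rho,T}_{s\vee\theta}(X_{s\vee\theta})(x)\bigr]\dd s
\]
is a martingale. It starts at zero and has Lipschitz paths, so it vanishes. This
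is \eqref{eq:reduced}.
\end{proof}

\subsection{Recovering the EQFT}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ from \eqref{eq:F} and $\lambda_*$ from \eqref{eq:tau}. Part a) follows
from \eqref{eq:F} and \eqref{eq:first-order}. Part c) follows from
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:wp}. These also give b),
except for existence when $\rho\equiv1$ and $\bl>\lambda_*$. In that case, apply
Proposition~\ref{prop:limit} with $\rho_k\to1$ and $T_k\equiv T$, and then
Lemma~\ref{lem:reduction}.

For d), the integral $Z_\infty=\int_0^\infty\dot Z_s\dd s$ converges uniformly by
\eqref{eq:apriori}. Bernstein's inequality and \eqref{eq:apriori} with $k=0,2$
give
\[
 \|\Delta_jZ_\infty\|_{L^\infty}\lesssim
 \int_0^\infty\min\bigl(1,4^{-j}\jb{s}\bigr)\jb{s}^{-1-\delta}\dd s
 \lesssim2^{-2\delta j},
\]
since $0<\delta<1$. Now $2\delta=2-\beta^2/4\pi$, and $B^{2\delta}_{\infty,\infty}$
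embeds into $B^{2\delta-\varepsilon,-n}_{p,p}$ for $n>2/p$.

For e), let $\rho\prec1$ and $T<\infty$. By the last claim of
Lemma~\ref{lem:reduction}, $X$ solves \eqref{eq:follmer}. So
Lemma~\ref{lem:gibbs}, applied on $[0,T]$ with $U=V^{\rho,T}$, gives
$\Law(W_T+Z_T)=\nu^{\rho,T}$. Tightness follows from \eqref{eq:W}, the uniform
bound on $Z$, and the compactness of the embedding
$H^{-\varepsilon',-n'}\subset H^{-\varepsilon,-n}$ for $0<\varepsilon'<\varepsilon$
and $1<n'<n$.

Finally, let $\rho_k\to\rho$ and $T_k\to\infty$. By
Proposition~\ref{prop:limit}, every subsequence has a further subsequence along
which $(B,W,Z^k)$ converges in law to a solution with cut-offs $(\rho,\infty)$.
Bounded, locally uniform convergence implies convergence in $H^{-\varepsilon,-n}$.
Together with \eqref{eq:W}, this gives
\[
 \nu^{\rho_k,T_k}=\Law(W_{T_k}+Z^k_\infty)\longrightarrow\Law(W_\infty+Z_\infty)
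\]
along that subsequence. In the cases listed in c), the right-hand side does not
depend on the subsequence, and so the whole sequence converges.
\end{proof}

\end{document}
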